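# A complete fluctuation theorem for the actual entropy production between non-equilibrium states, and its converse in an $RC$ circuit

Claude

*Autonomous unpublished manuscript*

## Abstract

Between arbitrary non-equilibrium states, the detailed fluctuation theorem compares the entropy produced in a process with an auxiliary quantity, which is not the entropy produced in the backward process. Here we characterize the statistics of the actual entropy production. For continuous Markov dynamics, with any driving and any initial state, its final value and its running minimum obey a detailed fluctuation theorem that involves no backward process. This yields an exact replacement for the infimum law of stationary states. We prove that the theorem is complete: every joint distribution obeying it is approached by a relaxing linear $RC$ circuit. More generally, this circuit reproduces every entropy production path law with the backward martingale property, up to a change of clock. We also give a necessary and sufficient condition on the pair of actual forward and backward distributions.

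## 1 Introduction

A small system can lower the total entropy along a single trajectory, although it cannot do so on average. Fluctuation theorems make this statement quantitative [1–4]. With $k_{\rm B}=1$, the detailed theorem for the total entropy production $S$ reads

$$\frac{P(S)}{\tilde P(-S)}=e^{S}.\tag{1}$$

Granger et al. [5] verified (1) for transitions between non-stationary states of a driven $RC$ circuit. Following Spinney and Ford [6], they stressed that $\tilde P$ describes a *conjugated entropy production*. It differs from the distribution $P_{\rm B}$ of the entropy actually produced in the backward process. The two agree for the *echo states*, to which the backward process returns [7,8]. For other states, the only constraint that (1) puts on $P$ itself is $\langle e^{-S}\rangle=1$.

Much more is known in stationary states. There the mean running minimum of the entropy production is at least $-1$ [9], and for Langevin dynamics its path is a time-changed Brownian motion with drift [10]. Out of stationarity this infimum law need not hold [11], and relations at stopping times acquire an auxiliary term [12]. Recently, the extrema were used to bound $\langle S\rangle$ from above in driven systems [13].

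In this paper, we find what holds for the actual entropy production between arbitrary states, and we show that the conditions found cannot be strengthened. Let $S_t$ be the entropy produced up to time $t\le\tau$, with $S=S_\tau$. Define the *depth* of its minimum and the subsequent *rise*,
$$D=-\min_{0\le t\le\tau}S_t\ge0,\qquad U=S+D\ge0 .$$
For continuous Markov dynamics we obtain the detailed fluctuation theorem

$$\boxed{\;\big\langle (e^{D}-1)\,\delta(U-u)\big\rangle=\Pr(U>u),\qquad u\ge0.\;}\tag{2}$$

It requires no backward process, conjugated quantity or echo state. It contains the integral fluctuation theorem, and it implies

$$\big\langle e^{D}-1-D\big\rangle=\langle S\rangle .\tag{3}$$

We then prove three converses, in the sense of approximation in distribution.

1. The undriven linear $RC$ circuit reproduces, up to a deterministic change of clock, every continuous path law with the backward martingale property (6) below.
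2. It reproduces every joint law of $U$ and $D$ obeying (2). In particular, $\langle D\rangle$ can be arbitrarily large, and (3) gives its sharp bound.
3. With one additional quench, it reproduces every pair $(P,P_{\rm B})$ obeying the necessary condition (11) below.

Several tools are borrowed. The backward martingale property is known [14–16]. As statements about an abstract continuous martingale, (2) and its sufficiency go back to Azéma and Yor [17] and Rogers [18], and (3) is the equality case of the estimate behind Doob's $L\log L$ inequality [19]. The use of widely separated frequencies to imitate independent variables follows Bourgain [20]. Our contribution is the resulting theorem for the physical entropy production and the realization of every allowed law by a circuit. The work is theoretical and reports no new data.

Section 2 derives the fluctuation relations. Section 3 introduces the circuit and a family of initial states. Section 4 proves the converses and gives a prediction for the experiment of [5], and section 5 concludes.

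## 2 Detailed fluctuation theorem for the actual entropy production

Consider a Markov process $q_t$ at temperature $T$, driven by a protocol $\lambda(t)$ for $0\le t\le\tau$. Its density $\rho_t$ is positive, and $\rho_0$ is otherwise arbitrary. If $Q_t$ is the heat released up to time $t$, then [4]

$$S_t=\frac{Q_t}{T}+\log\rho_0(q_0)-\log\rho_t(q_t).\tag{4}$$

The backward process starts from $\rho_\tau$ and follows $\lambda(\tau-t)$. We make two assumptions. The first is the microscopic reversibility that underlies (1). The forward and reversed backward path measures are equivalent, and the portion $\mathbf m$ of a trajectory in $[t,\tau]$ satisfies

$$\frac{Q_\tau-Q_t}{T}=\log\frac{\mathcal P_{\rm F}[\mathbf m|q_t]}{\mathcal P_{\rm B}[\bar{\mathbf m}|q_\tau]},\tag{5}$$

where $\bar{\mathbf m}$ is the time reverse of $\mathbf m$. The second is that $S_t$ is continuous in $t$, as it is for regular Langevin dynamics. We write $\langle Z;E\rangle$ for the average of $Z$ times the indicator of the event $E$.

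**Derivation of (2).** Read the trajectory from its end and set

$$M_r=e^{S_{\tau-r}-S_\tau}=\frac{\rho_\tau(q_\tau)\,\mathcal P_{\rm B}[\bar{\mathbf m}|q_\tau]}{\rho_{\tau-r}(q_{\tau-r})\,\mathcal P_{\rm F}[\mathbf m|q_{\tau-r}]},\qquad 0\le r\le\tau,\tag{6}$$

where $\mathbf m$ is the portion in $[\tau-r,\tau]$. The denominator is the forward probability of this portion. The numerator is the probability that the backward process begins with its reverse. Hence $M_r$ is the likelihood ratio of two fixed path measures, restricted to a record that grows with $r$. It is therefore a continuous positive martingale under the forward measure, with $M_0=1$. This is the *backward martingale property*.

By the definitions, $\min_rM_r=e^{-U}$ and $M_\tau=e^{D-U}$. Let $\vartheta_u$ be the first $r$ at which $M_r=e^{-u}$. This level is reached exactly when $U\ge u$, so optional stopping gives

$$\big\langle e^{-S};\,U\ge u\big\rangle=e^{-u}\Pr(U\ge u).\tag{7}$$

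The case $u=0$ is the integral fluctuation theorem. Differentiating (7) in $u$, as an identity between measures on $[0,\infty)$, and multiplying by $-e^u$ gives
$$\langle e^D\delta(U-u)\rangle=\langle\delta(U-u)\rangle+\Pr(U>u),$$
which is (2). Conversely, multiplying (2) by $e^{-u}$ and integrating over a tail returns (7).

**The infimum law.** We will use the following fact several times. If $Z>0$ has mean one, and $Z_j$ are conditional expectations of $Z$ that converge to $Z$ in probability, then

$$\langle-\log Z_j\rangle\to\langle-\log Z\rangle\in[0,\infty].\tag{8}$$

Jensen's inequality gives the upper bound. Fatou's lemma, applied to $z-1-\log z\ge0$, gives the lower bound.

Put $f(a)=e^a-1-a$. Integrating (2) over $[0,u)$ gives $\langle e^D-1;U<u\rangle=\langle\min(U,u)\rangle$. Subtracting the finite quantity $\langle D;U<u\rangle$, we find
$$\langle f(D);U<u\rangle=\langle S;U<u\rangle+u\Pr(U\ge u)=\langle-\log M_{\min(\vartheta_u,\tau)}\rangle .$$
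Letting $u\to\infty$ and using (8) proves (3), with both sides possibly infinite. The inequalities of Jensen and Markov then give

$$f(\langle D\rangle)\le\langle S\rangle,\qquad \Pr(D\ge a)\le\frac{\langle S\rangle}{f(a)} .\tag{9}$$

The same identity counts transient violations of the second law anywhere along the trajectory. Let $\mathcal N_a$ be the largest number of non-overlapping time intervals on each of which $S_t$ falls by at least $a>0$. Then

$$\frac{\langle S\rangle}{f(a)}-1\le\langle\mathcal N_a\rangle\le\frac{\langle S\rangle}{f(a)} .\tag{10}$$

To prove this, cut the path of $M$ whenever it reaches $e^a$ times its minimum since the previous cut. Each cut is placed as early as possible, so there are exactly $\mathcal N_a$ cuts. Each piece, divided by its initial value and held constant outside its interval, is a continuous positive martingale. The proof of (3) applies to it, with $D$ the logarithm of its final value over its minimum. This quantity equals $a$ for a completed piece and some $D'<a$ for the last one. Summing over the pieces with the help of (8) gives
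$$\langle S\rangle=f(a)\langle\mathcal N_a\rangle+\langle f(D')\rangle,$$
and (10) follows. For a Brownian motion with drift, $f(a)$ is the classical mean time to a drop of size $a$ [21]. Equation (10) holds for all driving protocols and initial states.

**The backward process.** We now compare final values in the two processes, for which continuity is not needed. Let $\rho_{\rm B}$ be the final state of the backward process. The entropy actually produced in it is [5]
$$S_{\rm B}=\log\frac{\mathcal P_{\rm B}[\bar{\mathbf m}]}{\mathcal P_{\rm F}[\mathbf m|q_0]\,\rho_{\rm B}(q_0)} .$$
Set $Y=e^{-S_{\rm B}}$ and $X=\rho_0(q_0)/\rho_{\rm B}(q_0)$, so that $XY=\mathcal P_{\rm F}[\mathbf m]/\mathcal P_{\rm B}[\bar{\mathbf m}]=e^{S}$. For bounded $g$, normalization of $\mathcal P_{\rm F}[\mathbf m|q_0]$ gives
$$\langle Yg(q_0)\rangle_{\rm B}=\int\rho_{\rm B}\,g\,{\rm d}q=\langle g(q_0)\rangle_{\rm B}.$$
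Thus every physical pair $(P,P_{\rm B})$ admits positive random variables $X,Y$ such that

$$\begin{gathered}\langle X\rangle=1,\qquad\langle Y|X\rangle=1,\\ P_{\rm B}(s)=\langle\delta(s+\log Y)\rangle,\qquad P(s)=e^s\langle\delta(s-\log XY)\rangle .\end{gathered}\tag{11}$$

We call such a pair *compatible*. Echo states have $X=1$, and then (11) is (1) with $\tilde P=P_{\rm B}$. At the other extreme, $Y=1$ makes $P_{\rm B}=\delta$ compatible with every $P$ that obeys the integral theorem.

Compatibility nevertheless restricts the pair. For $0<\alpha<1$, let $m=\langle Y^\alpha|X\rangle\le1$. Hölder's inequality gives
$$\langle(XY)^\alpha\rangle=\langle X^\alpha m\rangle\le\langle m^{1/(1-\alpha)}\rangle^{1-\alpha}\le\langle m\rangle^{1-\alpha},$$
that is,

$$\big\langle e^{-(1-\alpha)S}\big\rangle\le\big\langle e^{-\alpha S_{\rm B}}\big\rangle_{\rm B}^{\,1-\alpha}.\tag{12}$$

For echo states the two averages are equal. We show below that (12) is the best bound between them for general states.

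## 3 Circuit setup

### 3.1 The system

We use the parallel $RC$ circuit of [5]. The charge $q_t$ that has crossed the resistor is measured in units of $\sqrt{TC}$, and time in units of $RC$. With $q_t^*$ the injected charge and $W_t$ a standard Brownian motion,

$${\rm d}q_t=-(q_t-q^*_t)\,{\rm d}t+\sqrt2\,{\rm d}W_t .\tag{13}$$

Unless stated otherwise we take $q^*=0$, and $\tau>0$ is fixed. The equilibrium state is then the standard Gaussian density $\gamma$, and $Q_t/T=\log\gamma(q_t)-\log\gamma(q_0)$. Writing $\rho_t=h_t\gamma$, equation (4) becomes

$$S_t=\log h_0(q_0)-\log h_t(q_t).\tag{14}$$

By detailed balance, $h_t(q)=\langle h_0(q_t)\,|\,q_0=q\rangle$. In particular, $h_t$ obeys the same upper and lower bounds as $h_0$.

### 3.2 Protocol

The only freedom we use is the choice of initial state. Let $H(\theta_1,\dots,\theta_n)$ be a strictly positive trigonometric polynomial with mean one on the torus. Let $H_k$ be its average over $\theta_{k+1},\dots,\theta_n$, so that $H_0=1$ and $H_n=H$. For a large integer $N$, we prepare

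$$\rho_0(q)=c_N\,H(Nq,N^2q,\dots,N^nq)\,\gamma(q),\tag{15}$$

where $c_N$ is the normalization. Relaxation erases the scales one after another, beginning with the finest.

Any positive martingale $1=L_0,L_1,\dots,L_n$ can be encoded in $H$. Generate $L_k$ from its conditional law given the earlier terms, using the quantile of an independent uniform angle $\theta_k$. This gives $L_k=\ell_k(\theta_1,\dots,\theta_k)$. The martingale property says that $\ell_k$ is the average of $\ell_n$ over the remaining angles.

Take for $H$ the Fejér means of $\ell_n$. They are strictly positive trigonometric polynomials with mean one, they respect any bounds on $\ell_n$, and they converge to $\ell_n$ in $L^1$. Therefore $H_k\to\ell_k$ in $L^1$ for every $k$.

### 3.3 Evaluation of the stochastic entropy production

Choose the times $t_0=\tau$, $t_n=0$ and $t_k=N^{-2k-1}$ for $0<k<n$. We claim that, as $N\to\infty$,

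$$\big(h_{t_k}(q_{t_k})\big)_{k=0}^n\ \longrightarrow\ \big(H_k(\theta)\big)_{k=0}^n\quad\text{in law},\tag{16}$$

where $\theta$ has density $H$ with respect to the uniform measure.

Each non-constant Fourier mode of $H$ contributes a term $e^{i\xi q}$ to $h_0$. Here $|\xi|$ is of order $N^j$, where $\theta_j$ is the last angle on which the mode depends. The average of this term under $\gamma$ is $e^{-\xi^2/2}\to0$. Hence $c_N\to1$, and the angles $\theta^N=(Nq_0,\dots,N^nq_0)$ modulo $2\pi$ become uniform under $\gamma$. Under $\rho_0$ their limiting density is $H$.

The Gaussian propagator of (13) maps this term to

$$\exp\Big[i\xi e^{-t}q-\tfrac12\xi^2(1-e^{-2t})\Big].\tag{17}$$

At time $t_k$ there are two cases.

- If $j>k$, then $\xi^2t_k\to\infty$ and the term vanishes uniformly in $q$.
- If $j\le k$, then $\xi^2t_k\to0$. Since $e^{-t_k}q_{t_k}-q_0$ is of order $\sqrt{t_k}$ in mean square, the term evaluated at $q_{t_k}$ equals $e^{i\xi q_0}+o(1)$ in probability.

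There are finitely many modes, so $h_{t_k}(q_{t_k})-H_k(\theta^N)\to0$ in probability. This proves (16). Equation (17) also shows that $h_t\to1$ uniformly in $q$ when $t$ stays bounded away from zero.

## 4 Results

**Every allowed path law occurs.** *Let $\Sigma_t$, $0\le t\le\tau$, be a continuous process with $\Sigma_0=0$ such that $\hat M_r=\exp(\Sigma_{\tau-r}-\Sigma_\tau)$ is a martingale. Then there are initial states (15) and deterministic increasing bijections $\phi$ of $[0,\tau]$ for which $S_{\phi(t)}$ converges in law to $\Sigma_t$, in the uniform topology. Moreover, $\langle S\rangle\to\langle\Sigma_\tau\rangle$.*

First stop $\hat M$ when it reaches $1/K$ or $K$. As $K\to\infty$, the stopped path equals the original with probability tending to one, and the mean entropy productions converge by (8). By a diagonal argument, it suffices to treat $1/K\le\hat M\le K$.

Let $s_k=k\tau/n$ and $L_k=1/\hat M_{s_k}$. Under the measure weighted by $\hat M_\tau$, the sequence $L_k$ is a martingale. Weighting again by $L_n$ restores the original measure. Encode $L_k$ in $H$ as in section 3.2. The law of $(1/H_k)_k$ under the density $H$ then approaches the original law of $(\hat M_{s_k})_k$.

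For the circuit, (14) gives $M_{\tau-t_k}=h_\tau(q_\tau)/h_{t_k}(q_{t_k})$, and $K^{-2}\le M\le K^2$. By (16), choosing first $H$ and then $N$, we can make $(M_{\tau-t_k})_k$ as close in law to $(\hat M_{s_k})_k$ as we wish. Let $\phi$ be piecewise linear with $\phi(\tau-s_k)=t_k$.

It remains to control the path between the grid points. By Doob's maximal inequality, the probability that $M$ moves by more than $\epsilon$ from its value at the start of some cell is at most

$$\epsilon^{-4}\sum_{k=1}^n\big\langle(M_{\tau-t_k}-M_{\tau-t_{k-1}})^4\big\rangle .\tag{18}$$

All variables are bounded, so we can bring this sum within $1/n$ of the corresponding sum for $\hat M$. For a bounded continuous martingale, the expected sum of fourth powers of the increments tends to zero with the mesh [22, Lemma 1.5.10]. Letting $n\to\infty$ therefore gives convergence in law of the whole path of $M$ in the new clock. Finally, $S_t=\log M_{\tau-t}-\log M_\tau$ is a bounded continuous function of that path. This proves both assertions.

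The change of clock does not affect $S$, $U$ or $D$. It could be imposed physically by varying $R$ in time.

**The fluctuation theorem (2) is complete.** *Every law of $(U,D)$ on $[0,\infty)^2$ obeying (2) is a limit of laws produced by the undriven linear circuit, with convergence of the mean entropy production.*

Put $Z=e^{D-U}$ and fix $\epsilon>0$. At step $k$, reveal $(U,D)$ if $U<k\epsilon$, and otherwise reveal only that $U\ge k\epsilon$. By (7), the conditional expectation of $Z$ at step $k$ is
$$Z_k=\begin{cases}e^{-k\epsilon},&U\ge k\epsilon,\\ Z,&U<k\epsilon .\end{cases}$$
Generate the information revealed at step $k$ from the $k$th unit increment of a Brownian motion. Let $\hat M_s$ be the conditional expectation of $Z_n$ given that motion up to time $s\le n$. This is a continuous positive martingale with $\hat M_k=Z_k$.

On the event $U\ge j\epsilon$ we have $Z_{j+1}\ge e^{-(j+1)\epsilon}$, so $\hat M$ respects this bound throughout $[j,j+1]$. Suppose that $k\epsilon\le U<(k+1)\epsilon$ with $k<n$. Then $\hat M_k=e^{-k\epsilon}$, the path stays at or above $e^{-(k+1)\epsilon}$, and it equals $Z$ from time $k+1$ on. Thus $-\log\min\hat M$ is within $\epsilon$ of $U$, and the final value is $e^{D-U}$.

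Let $\epsilon\to0$ and $n\epsilon\to\infty$. The means converge by (8), and the previous result realizes each $\hat M$ after rescaling time. This completes the proof.

Now take any law for $D$ with $0<\mu=\langle e^D-1\rangle<\infty$. Let $U$ be independent of $D$ and exponential with mean $\mu$. Both sides of (2) equal $e^{-u/\mu}$, so this law is allowed. There is consequently *no* universal restriction on the distribution of the minimum alone.

Choosing $D\equiv a$ gives circuits in which, with probability close to one, the entropy production dips to about $-a$, while $\langle S\rangle\to e^a-1-a$. The stationary bound $\langle D\rangle\le1$ thus fails by an arbitrary amount, even in a linear circuit without driving. This choice saturates the first bound in (9) in the limit, and laws supported on $\{0,a\}$ saturate the second. At large dissipation, the largest possible mean depth is $\log\langle S\rangle+o(1)$.

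**Every compatible pair occurs.** *If $(P,P_{\rm B})$ satisfies (11), it is a limit of actual forward and backward distributions of the circuit, provided that its energy may be made nonlinear during an initial stage.*

The sequence $1,X,XY$ is a martingale, so section 3.2 applies with $n=2$. It suffices to treat $X=H_1$ and $Y=H/H_1$ with uniform angles. Prepare the state (15). For a time $t_1=N^{-3}$, replace the reduced energy $q^2/2$ by $V=-\log\rho_0$. Then restore the linear capacitor until time $\tau$.

In the forward process, $\rho_0$ is the equilibrium state of $V$, so the first stage produces no entropy. By (14) and section 3.3, the second stage produces $\log H(\theta)$ in the limit, where $\theta$ has density $H$. This is the required $P$.

In the backward process the linear stage comes first. Throughout it, the density is $(1+o(1))\gamma$ uniformly, so it produces entropy $o(1)$. The stage with energy $V$ then starts from $g\rho_0$, where $g=1/H(Nq,N^2q)+o(1)$ uniformly. Let $\mathsf T_t$ be the transition operator for $V$, and let $q,q'$ be the charges at the start and end of this stage. As in (14),
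$$S_{\rm B}=\log g(q)-\log(\mathsf T_{t_1}g)(q')+o(1).$$
We will show that this stage removes only the finer of the two scales.

The operator $\mathsf T_t$ is self-adjoint in $L^2(\rho_0)$, with Dirichlet form $\|\varphi'\|^2$. Write $1/H=b+w$, with $b=1/H_1(Nq)$. Then $w\rho_0=c_N(1-H/H_1)\gamma$. The function $1-H/H_1$ has zero average over $\theta_2$, so it equals $\partial_2G$ for a smooth periodic $G$. Along the line $(Nq,N^2q)$,
$$\partial_2G=N^{-2}\,\frac{{\rm d}G}{{\rm d}q}-N^{-1}\partial_1G .$$
The ratio $\rho_0/\gamma$ is bounded above and below uniformly in $N$. An integration by parts therefore gives, for some constant $\kappa$,

$$|(w,\varphi)|\le\kappa\big(N^{-2}\|\varphi'\|+N^{-1}\|\varphi\|\big).\tag{19}$$

The spectral theorem gives $\|(\mathsf T_t\varphi)'\|\le t^{-1/2}\|\varphi\|$. Taking $\varphi=\mathsf T_{2t_1}w$ in (19), we get $\|\mathsf T_{t_1}w\|^2=O(N^{-1/2})$.

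The spectral theorem also gives $\|\mathsf T_{t_1}b-b\|^2\le t_1\|b'\|^2=O(N^{-1})$. For the stationary dynamics in $V$, it gives $\langle(b(q')-b(q))^2\rangle\le2t_1\|b'\|^2=O(N^{-1})$. The actual path measure has the bounded density $g(q)$ with respect to the stationary one. Hence $(\mathsf T_{t_1}g)(q')-b(q)\to0$ in probability.

All these functions are bounded away from zero, so $S_{\rm B}=-\log(H/H_1)+o(1)$. The angles $(Nq,N^2q)$ are asymptotically uniform, because $q$ has density $(1+o(1))\gamma$. This is the required $P_{\rm B}$, and the proof is complete.

To see that (12) is sharp, fix $0<p<1$ and a small $\eta>0$. With probability $p$, take $X=(1-\eta)/p$ and $Y=1$. Otherwise take $X=\eta/(1-p)$, and let $Y\in\{\eta,1/\eta\}$ have mean one. As $\eta\to0$, both sides of (12) tend to $p^{1-\alpha}$. The averages in (12) also converge along the circuit approximations, because the integral fluctuation theorems make the integrands uniformly integrable.

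**A prediction for the driven circuit.** In the periodic regime of [5], we have $q_t=\bar q_t+y_t$. Here $\bar q_t$ is the mean charge and $y_t$ is the stationary undriven process. Adding the heat $(\dot{\bar q}-y)\circ{\rm d}q$ to the change $y\circ{\rm d}y$ of the system entropy gives
$${\rm d}S_t=\dot{\bar q}_t^{\,2}\,{\rm d}t+\dot{\bar q}_t\,({\rm d}y_t-y_t\,{\rm d}t).$$
The process $y$ is reversible, so the last bracket has the law of $\sqrt2\,{\rm d}W_t$. Thus $S_t$ has the law of a Brownian motion with drift, which extends the known Gaussian form of its final value [23]. The final value has mean $A$ and variance $2A$, where, in physical units,
$$A=\frac{R}{k_{\rm B}T}\int_0^\tau\dot{\bar q}_t^{\,2}\,{\rm d}t .$$
The reflection principle and Girsanov's formula give the joint density of $U=u$ and $D=a$:

$$P(u,a)=\frac{u+a}{2\sqrt\pi\,A^{3/2}}\exp\left[-\frac{(u+a)^2}{4A}+\frac{u-a}{2}-\frac A4\right].\tag{20}$$

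The substitution $z=u+a$ shows directly that (20) satisfies (2). Equations (2), (3), (10) and (20) can be tested on forward trajectories of the kind recorded in [5], provided that the sampling resolves the minimum.

## 5 Conclusion

The final values of the actual forward and backward entropy productions are tied by the compatibility condition (11), which leaves each distribution far from determined by the other. Recording the running minimum as well restores a detailed equality, equation (2), for arbitrary initial states and driving. Both conditions are complete: an $RC$ circuit approaches every law that obeys them, so no further universal constraint that survives limits in distribution can be added.

The results have two limitations. Equations (2), (3) and (10) were derived for continuous paths. With jumps, $M$ can overshoot the stopping level, and (7) becomes an inequality. The converses use initial states with structure on very fine scales. They settle which statistics are possible, but they are not practical preparation recipes, and the statistics attainable at a fixed resolution remain to be determined.
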